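\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\tn}{\otimes}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Mod}[1]{\mathsf{mod}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Representability\\ for Quantum Polynomial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the representability theorem of Hong and Yacobi:
for $n\geq d$ the quantum divided power $\Gamma_q^{d,n}$ is a projective
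generator of the category of quantum polynomial functors of degree $d$, and
evaluation at $n$ identifies these functors with modules over the $q$-Schur
algebra. The proof works over every commutative ring and for every invertible
$q$. It rests on two operations on the basis of tensor space: rescaling each
word by a power of $q$, and renumbering its letters.
\end{abstract}

\section{Introduction}

Fix a commutative ring $\kk$, a unit $q$ of $\kk$ and an integer $d\geq0$.
The standard $R$-matrix makes the braid group $\cB_d$ act on $V_m^{\tn d}$,
where $V_m=\kk^m$. A quantum polynomial functor of degree $d$, in the sense of
Hong and Yacobi \cite{HY}, is a linear functor from these representations to
finite projective $\kk$-modules. The main theorem about the category
$\PP_q^d$ of such functors is \cite[Theorem 4.7]{HY}. It says that for
$n\geq d$ the functor
$$
\Gamma_q^{d,n}:\ m\mapsto \Hom_{\cB_d}(V_n^{\tn d},V_m^{\tn d})
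$$
is a projective generator, and that evaluation at $n$ is an equivalence
$$
\PP_q^d\cong\Mod{S_q(n,n;d)}
$$
onto the modules over the $q$-Schur algebra which are finite projective over
$\kk$. For $q=1$ and $\kk$ a field this is due to Friedlander and Suslin
\cite[Theorem 3.2]{FS}.

Our aim is to read this theorem off from the formula for the $R$-matrix. There
are two things to prove.

First, $\Gamma_q^{d,n}$ has to be an object of $\PP_q^d$, that is, its values
have to be finite projective. We show this in Section \ref{sec-tensor}. After
a rescaling, the standard element $t_w$ of the Hecke algebra acts on a weakly
increasing word simply by permuting it, and this holds for \emph{every}
$w\in\fS_d$ (Lemma \ref{lem-perm}). All the intertwiners can then be written
down, with no choice of coset representatives.

Second, a functor has to be recovered from its value at $n$. We show this in
Section \ref{sec-rep}, after recalling the definitions in Section
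\ref{sec-def}. A word of length $d$ uses at most $d$ letters, and renumbering
them in order exhibits $F(m)$ as a retract of a sum of copies of $F(n)$,
naturally in $F$. The equivalence follows at once, and we deduce the statement
about projective generators from it (Theorem \ref{thm-rep}). Section
\ref{sec-sharp} checks that the bound $n\geq d$ is sharp.

Let us compare this with earlier work. In \cite{HY} both points are treated
through the algebras of rectangular quantum matrices. The first uses Bergman's
diamond lemma \cite{B}, which requires resolving the cubic ambiguities case by
case, and the second uses a polarization identity from \cite{FS}. The shortest
alternative that we know is to quantize Krause's proof of the classical theorem
\cite[Theorem 2.10]{Kr}. For this one decomposes tensor space into induced
modules, obtains freeness from the Dipper--James basis indexed by
distinguished double coset representatives (\cite{DJ1,DJ2}; see
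\cite{Br} and \cite[\S2.1]{D} for recent accounts), applies the Morita theorem
for small projective generators, and finally restricts to finite projective
objects. The proof below needs no quantum matrices, diamond lemma,
polarization, induced modules, distinguished representatives or Morita theorem.
It does not even use the linear independence of the elements $t_w$.

We remark that several of its ingredients are familiar. Proposition
\ref{prop-free} is a result of Dipper and James, and we only shorten the route
to it. Our rescaling is the normalization used for the multi-species exclusion
process, and Lemma \ref{lem-perm} is an algebraic form of the fact that
species can be merged in that process (cf.\ \cite{Bu}). The idea of proving
representability by factoring identity maps through one tensor space appears
in \cite{HY}, and in the work of Buciumas and Ko on related categories
(\cite[\S6]{BK1}, \cite[\S3]{BK2}), who use direct summands of tensor space for
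this purpose. Section \ref{sec-rep} is a pared-down version of that idea, and
the inverse functor there is the usual one from Morita theory.

\section{Tensor space and its intertwiners}
\label{sec-tensor}

\subsection{The Hecke algebra action}

Write $[m]=\{1,\dots,m\}$. A \textbf{word} is an element
$J=(j_1,\dots,j_d)$ of $[m]^d$, and $\inv(J)$ is the number of pairs $a<b$
with $j_a>j_b$. The symmetric group $\fS_d$ acts on words on the right by
$Jw=(j_{w(1)},\dots,j_{w(d)})$. Let $s_k=(k\ \,k+1)$, and recall that
$\ell(ws_k)>\ell(w)$ if and only if $w(k)<w(k+1)$. A word $I$ is
\textbf{increasing} if $i_1\leq\cdots\leq i_d$. Every orbit contains exactly
one increasing word $I$, and the stabilizer $\fS_I$ of this word is generated
by the $s_k$ with $i_k=i_{k+1}$.

Let $e_1,\dots,e_m$ be the standard basis of $V_m$, so that the tensors
$e_J=e_{j_1}\tn\cdots\tn e_{j_d}$ form a basis of $V_m^{\tn d}$. The generators
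$T_1,\dots,T_{d-1}$ of $\cB_d$ act on the right through the standard
$R$-matrix:
\begin{equation}
\label{eq-R}
e_JT_k=
\begin{cases}
e_{Js_k} & \text{if } j_k<j_{k+1},\\
q\,e_J & \text{if } j_k=j_{k+1},\\
(q-q^{-1})e_J+e_{Js_k} & \text{if } j_k>j_{k+1}.
\end{cases}
\end{equation}
This action factors through the \textbf{Hecke algebra} $\cH_d$, the quotient of
$\kk\cB_d$ by the relations $(T_k-q)(T_k+q^{-1})=0$ (see
\cite[Lemma 4.8]{T}). Thus $\cB_d$-maps and $\cH_d$-maps between tensor spaces
are the same thing.

Put $t_k=q^{-1}T_k\in\cH_d$. By Matsumoto's theorem \cite{M}, the product
$t_w=t_{k_1}\cdots t_{k_r}$ is the same for all reduced expressions
$w=s_{k_1}\cdots s_{k_r}$. The $t_w$ span $\cH_d$, since $t_wt_k$ is either
$t_{ws_k}$ or, by the quadratic relation, a combination of $t_w$ and
$t_{ws_k}$. We need nothing else about $\cH_d$.

\subsection{A change of basis}

Put $u_J=q^{-\inv(J)}e_J$. Since $\inv(Js_k)=\inv(J)+1$ when $j_k<j_{k+1}$,
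the first two cases of (\ref{eq-R}) merge into one:
\begin{equation}
\label{eq-t}
u_Jt_k=
\begin{cases}
u_{Js_k} & \text{if } j_k\leq j_{k+1},\\
(1-q^{-2})u_J+q^{-2}u_{Js_k} & \text{if } j_k>j_{k+1}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem-perm}
If $I$ is increasing, then $u_It_w=u_{Iw}$ for every $w\in\fS_d$.
\end{lemma}

\begin{proof}
We use induction on the length. Suppose that the claim holds for $w$ and that
$\ell(ws_k)>\ell(w)$. Then $w(k)<w(k+1)$, so $i_{w(k)}\leq i_{w(k+1)}$, and
(\ref{eq-t}) gives $u_It_{ws_k}=u_{Iw}t_k=u_{Iws_k}$.
\end{proof}

\begin{proposition}
\label{prop-free}
For all $m,n\geq0$ the $\kk$-module $\Hom_{\cB_d}(V_n^{\tn d},V_m^{\tn d})$ is
free of finite rank.
\end{proposition}

\begin{proof}
For each increasing $I\in[n]^d$ let
$$
N_I=\{v\in V_m^{\tn d}: vt_k=v \text{ whenever } i_k=i_{k+1}\}.
$$
By (\ref{eq-t}) we have a map
$$
\Hom_{\cB_d}(V_n^{\tn d},V_m^{\tn d})\to\bigoplus_I N_I,
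\qquad f\mapsto (f(u_I))_I,
$$
and it is injective by Lemma \ref{lem-perm}. To see that it is surjective, take
$v_I\in N_I$ and define a linear map $f$ by
$$
f(u_{Iw})=v_It_w.
$$
This is unambiguous. Indeed, the word $Iw$ determines $I$, and it determines
$w$ up to left multiplication by elements $s_k$ with $i_k=i_{k+1}$; for such
$k$ we have $v_It_{s_kw}=v_It_k^{\pm1}t_w=v_It_w$. By Lemma \ref{lem-perm},
$f(u_Ih)=v_Ih$ for $h=t_w$, and hence for all $h\in\cH_d$. As the vectors
$u_Ih$ span $V_n^{\tn d}$, this shows that $f$ is $\cH_d$-linear.

It remains to find a basis of $N_I$. Write a vector of $V_m^{\tn d}$ as
$v=\sum_J c(J)\,q^{2\inv(J)}u_J$ with $c(J)\in\kk$. Then (\ref{eq-t}) gives
\begin{equation}
\label{eq-fixed}
vt_k-v=\sum_{J:\,j_k<j_{k+1}}
q^{2\inv(J)}\bigl(c(J)-c(Js_k)\bigr)\,(u_{Js_k}-u_J).
\end{equation}
No basis vector occurs in two terms of this sum, so $vt_k=v$ if and only if the
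function $c$ is $s_k$-invariant. Therefore $N_I$ is isomorphic to the module of
$\kk$-valued functions on the finite set $[m]^d/\fS_I$.
\end{proof}

\section{Main definitions}
\label{sec-def}

We follow \cite[\S3]{HY}. Write $\V$ for the category of finite (that is,
finitely generated) projective $\kk$-modules. The \textbf{quantum divided
power category} $\Gamma_q^d\V$ has the integers $m\geq0$ as its objects, and a
morphism $m\to n$ is a $\cB_d$-map $V_m^{\tn d}\to V_n^{\tn d}$. The category
$\PP_q^d$ of \textbf{quantum polynomial functors of degree $d$} is formed by
the $\kk$-linear functors $\Gamma_q^d\V\to\V$ and their natural
transformations. By Proposition \ref{prop-free} it contains
$\Gamma_q^{d,n}=\Hom_{\Gamma_q^d\V}(n,-)$.

Exactness and surjectivity in $\PP_q^d$ are tested at each $m$. An object $P$ is
a \textbf{projective generator} if $\Hom_{\PP_q^d}(P,-)$ is exact and every
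object admits a surjection from a finite direct sum of copies of $P$.

The \textbf{$q$-Schur algebra} is $S_q(n,n;d)=\End_{\cB_d}(V_n^{\tn d})$, and
$\Mod{S_q(n,n;d)}$ denotes the category of its left modules whose underlying
$\kk$-module lies in $\V$. The \textbf{evaluation functor}
$\PP_q^d\to\Mod{S_q(n,n;d)}$ sends $F$ to $F(n)$.

\begin{remark}
In \cite{HY} the $q$-Schur algebra is introduced as the dual of the degree $d$
part $A_q(n,n)_d$ of the bialgebra of quantum matrices. This is the same
algebra. Indeed, let $X$ be the matrix of monomials
$x_{IJ}=x_{i_1j_1}\cdots x_{i_dj_d}$, where $I,J\in[n]^d$, and let $R_k$ be the
matrix of the operator (\ref{eq-R}). By definition $A_q(n,n)_d$ is the free
module on the $x_{IJ}$ modulo the entries of the matrices $R_kX-XR_k$. So a
functional $\xi$ on it is the same as a matrix $(\xi(x_{IJ}))$ commuting with
every $R_k$, and the coproduct $x_{IJ}\mapsto\sum_Kx_{IK}\tn x_{KJ}$ dualizes
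to matrix multiplication.
\end{remark}

\section{Retracts and representability}
\label{sec-rep}

\begin{lemma}
\label{lem-unit}
Let $n\geq d$. For every $m$ there are finitely many morphisms
$\alpha_A:n\to m$ and $\beta_A:m\to n$ in $\Gamma_q^d\V$ such that
$\sum_A\alpha_A\beta_A=1_m$.
\end{lemma}

\begin{proof}
For $A\subseteq[m]$ let $W_{m,A}$ be the span of those $e_J$ whose set of
letters $\{j_1,\dots,j_d\}$ equals $A$. Formula (\ref{eq-R}) preserves the set
of letters, so
$$
V_m^{\tn d}=\bigoplus_{A\subseteq[m],\ |A|\leq d}W_{m,A}
$$
as $\cB_d$-modules. The formula depends only on the relative order of the
letters. Hence, if $|A|=r\leq d\leq n$, the increasing bijection $A\to[r]$
identifies $W_{m,A}$ with the direct summand $W_{n,[r]}$ of $V_n^{\tn d}$. Let
$\alpha_A$ and $\beta_A$ be the two maps which project onto this common summand
and include it in the other tensor space. Then $\alpha_A\beta_A$ is the
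projector onto $W_{m,A}$, and these projectors add up to the identity.
\end{proof}

\begin{lemma}
\label{lem-retract}
Let $n\geq d$, and let $F,G$ be $\kk$-linear functors from $\Gamma_q^d\V$ to
the category of all $\kk$-modules.
\begin{enumerate}
\item If $F(n)$ is finite projective, then $F\in\PP_q^d$.
\item A natural transformation $\eta:F\to G$ is an isomorphism if $\eta(n)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-unit} the composition
$$
F(m)\xrightarrow{\ (F(\beta_A))\ }\bigoplus_AF(n)
\xrightarrow{\ (F(\alpha_A))\ }F(m)
$$
is the identity, which proves (1). For (2), the same lemma and the naturality
of $\eta$ show that $\sum_AF(\alpha_A)\,\eta(n)^{-1}\,G(\beta_A)$ is a
two-sided inverse of $\eta(m)$.
\end{proof}

\begin{theorem}
\label{thm-rep}
Let $n\geq d$. Then evaluation at $n$ is an equivalence
$\PP_q^d\to\Mod{S_q(n,n;d)}$, and $\PP_q^d$ has $\Gamma_q^{d,n}$ as a projective
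generator.
\end{theorem}

\begin{proof}
The algebra $S=S_q(n,n;d)$ acts on the right of each $\Gamma_q^{d,n}(m)$ by
composition. For $M\in\Mod{S}$ define a functor $L(M)$ by
$$
L(M)(m)=\Gamma_q^{d,n}(m)\tn_SM.
$$
Then $L(M)(n)=S\tn_SM\cong M$, naturally in $M$. In particular
$L(M)\in\PP_q^d$ by Lemma \ref{lem-retract}(1). For $F\in\PP_q^d$ the
transformation
$$
L(F(n))\to F,\qquad x\tn v\mapsto F(x)(v),
$$
is natural in $F$ and bijective at $n$, so it is an isomorphism by Lemma
\ref{lem-retract}(2). Thus $L$ is a quasi-inverse to evaluation.

Now $\Gamma_q^{d,n}$ lies in $\PP_q^d$ by Proposition \ref{prop-free}, and its
value at $n$ is $S$. Hence
$$
\Hom_{\PP_q^d}(\Gamma_q^{d,n},F)\cong\Hom_S(S,F(n))\cong F(n),
$$
which is exact in $F$. Finally, $F(n)$ is finitely generated, so there is a
surjection of $S$-modules $S^{\oplus r}\to F(n)$. Tensor products preserve
surjections, so applying $L$ gives a surjection
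$(\Gamma_q^{d,n})^{\oplus r}\to L(F(n))\cong F$.
\end{proof}

\begin{remark}
The proof of the equivalence does not use Proposition \ref{prop-free}, and the
only property of $\V$ that it uses is closure under finite direct sums and
direct summands. We may therefore replace $\V$ by all projective $\kk$-modules,
which gives the variant in \cite[Remark 4.8]{HY}, or by all $\kk$-modules. (In
both cases $r$ must be allowed to be infinite.) The second choice shows that
the algebras $S_q(n,n;d)$ with $n\geq d$ are all Morita equivalent.
\end{remark}

\begin{remark}
The renumbering in Lemma \ref{lem-unit} cannot be omitted. In the arXiv version
of \cite{HY}, the proof of Proposition 4.5 factors coordinate projectors of
$V_m$ through $V_n$ by means of partial identity matrices. This works only when
the coordinates lie in $[n]$: for $d=n=1$, $m=2$ and the projector onto
$\kk e_2$, both factors vanish. Lemma \ref{lem-unit} repairs this step, since it
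gives $F(m)=\sum_AF(\alpha_A)F(n)$.
\end{remark}

\section{The obstruction for $n<d$}
\label{sec-sharp}

The exterior power is the familiar reason for the hypothesis $n\geq d$. Formula
(\ref{eq-fixed}) lets us see this with no restriction on $q$.

\begin{proposition}
If $\kk\neq0$ and $n<d$, then both conclusions of Theorem \ref{thm-rep} fail.
\end{proposition}

\begin{proof}
Let $E(m)=V_m^{\tn d}/\sum_k\ker(t_k-1)$. Intertwiners preserve these kernels,
so $E$ is a $\kk$-linear functor on $\Gamma_q^d\V$. Put
$z_J=q^{2\inv(J)}u_J$. By (\ref{eq-fixed}), $\ker(t_k-1)$ is spanned by the
$z_J$ with $j_k=j_{k+1}$ and the $z_J+z_{Js_k}$ with $j_k<j_{k+1}$. These are
the relations of the ordinary exterior power, so $E(m)$ is free of rank
$\binom{m}{d}$. Thus $E$ is a nonzero object of $\PP_q^d$ with $E(n)=0$, and
evaluation at $n$ is not faithful. By Yoneda's lemma
$\Hom_{\PP_q^d}(\Gamma_q^{d,n},E)\cong E(n)=0$, so $\Gamma_q^{d,n}$ is not a
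generator.
\end{proof}

\end{document}
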